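# The quantum Gilbert–Varshamov bound for every alphabet and every noise model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franks, Oliveira, Ramachandran and Walter [FORW] use expansion of random completely positive maps to turn an approximately balanced Gaussian tensor into an exactly balanced one. We treat the analogous problem for overlapping marginals and prove the asymptotic quantum Gilbert–Varshamov bound for exact, pure codes in every local dimension. A simpler form of the construction determines, to within 1, the code dimension that can be guaranteed against arbitrary noise. It also gives the asymptotics of the quantum Ramsey numbers.

## 1. The problem and the results

An *operator system* is a subspace $\mathcal E\subseteq M_N(\mathbb C)$ that contains $I$ and is closed under adjoints. Write $D=\dim\mathcal E$. A *code* of dimension $K$ is an isometry $V\in\mathbb C^{N\times K}$ satisfying the Knill–Laflamme conditions
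$$V^*AV\in\mathbb C I_K\qquad(A\in\mathcal E).$$
The code is *pure* if the scalar is always $\operatorname{tr}(A)/N$.

In the standard example, $N=q^n$ and $\mathcal E$ is spanned by the operators acting on at most $k$ of $n$ sites. Its codes have distance at least $k+1$. A pure code with $K=1$ is a *$k$-uniform state*: all its $k$-site marginals are maximally mixed.

The Gilbert–Varshamov (GV) bound asserts that $K\approx N/D$ is achievable. The classical greedy argument makes the off-diagonal entries of $V^*AV$ vanish, but does not equalize the diagonal entries. Known proofs overcome this with stabilizer codes over finite fields. **The problem is whether the bound holds without that algebraic structure.**

### Best previous results

These are the best results I know. I could not search the literature.

* **Prime-power $q$.** The GV bound holds, also for pure codes (Calderbank–Rains–Shor–Sloane 1997; Ashikhmin–Knill 2001; Feng–Ma 2004).
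* **Other $q$.** One can tensor codes over the prime-power factors of $q$ (Rains 1999; see Feng–Jin–Xing–Yuan 2017 for uniform states). The worst factor then determines the distance. For $q\equiv2\pmod 4$ this gives $k$-uniform states up to $k\approx0.189n$. Impure codes also come from smaller alphabets, or from classical codes (Movassagh–Ouyang). None of these methods gives the GV rate for all $q$. Haar-random codes are only approximate (Ma–Tan–Wright 2025).
* **Arbitrary noise.** Knill, Laflamme and Viola (2000) obtained $K\ge\lceil N/D\rceil/(D+1)$. The same order $N/D^2$ appears in Li and Poon's work on joint higher-rank numerical ranges (2011). Weaver's *quantum Turán problem* (2019) leaves open the gap between $N/D^2$ and $N/D$. Sharp results are known for $D\le3$ (Li–Poon–Sze 2009; see also Allen–Kornell 2025).

### New results

Let $\mathbb F=\mathbb R$ or $\mathbb C$. Let $\mathcal E\subseteq M_N(\mathbb F)$ be any nonzero subspace closed under adjoints, with Hilbert–Schmidt orthonormal basis $B_1,\dots,B_D$. Define
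$$\Phi(R)=\sum_iB_iRB_i^*,\qquad \eta=\|\Phi(I)\|.$$
Neither depends on the basis.

**Theorem 1.** *There is an absolute constant $c\in(0,1)$ such that, if $K\eta\log^2(3DK)\le c$, then some $V\in\mathbb F^{N\times K}$ satisfies*
$$V^*AV=\operatorname{tr}(A)\,I_K\qquad\text{for all }A\in\mathcal E.\tag{1}$$

This is optimal up to the logarithmic factor: for $\mathcal E=M_a\otimes I_b$ we have $\eta=a/b$, and (1) forces $Ka\le b$.

Even the case $K=1$ is new. Barvinok and Rudelson (*Adv. Math.* 2022) proved that $D$ real quadratic equations $x^TB_ix=\operatorname{tr}B_i$ are solvable when $\eta\le c/D$. Theorem 1 needs only $\eta\le c/\log^2(3D)$.

**Corollary 2 (every alphabet).** *For every integer $q\ge2$, a pure code of dimension $K$ and distance at least $k+1$ exists in $(\mathbb C^q)^{\otimes n}$ whenever*
$$K\sum_{i\le k}\binom ni(q^2-1)^i\le \frac{c\,q^n}{\log^2(3q^n)}.$$

*Proof.* The Weyl unitaries of weight at most $k$, divided by $\sqrt N$, form an orthonormal basis of $\mathcal E$. Hence $\eta=D/N$. Since $DK\le N$, Theorem 1 applies, and $V/\sqrt N$ is the code. ∎

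With $H$ the binary entropy function, pure codes of relative distance $\delta$ therefore attain the GV rate
$$1-\frac{H(\delta)+\delta\log(q^2-1)}{\log q}$$
up to its first zero $\delta_q$. For example, $\delta_6\approx0.326$ and $\delta_{10}\approx0.359$.

Stabilizer states cannot achieve this in general. For $q\equiv2\pmod4$, a $\mathbb Z_q$-stabilizer state has a qubit tensor factor, so Rains's shadow bound gives $k\le n/3+O(1)$. But $\delta_q>1/3$ for $q\ge7$.

**Theorem 3 (every noise model).** *Every operator system in $M_N(\mathbb C)$ of dimension $D<N$ has a code of dimension*
$$\max\{2,\ \lceil N/D\rceil-1\}.$$
*For every $D\le N$, some operator system of dimension $D$ has no code of dimension greater than $\lceil N/D\rceil$.*

The second statement is a standard example. Together the two statements settle the Turán problem to within one code dimension, and exactly for protecting one qubit.

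A *$j$-clique* is an isometry $U\in\mathbb C^{N\times j}$ with $U^*\mathcal EU=M_j$. Let $R(j,K)$ be the least $N$ such that every operator system in $M_N$ has a $j$-clique or a code of dimension $K$. Weaver (2017) proved $R(K,K)\le8K^{11}$, and Allen and Kornell determined $R(2,K)$.

**Theorem 4.** *For $j,K\ge2$,*
$$(K-1)(j^2-1)<R(j,K)\le K(j^2+j-2)+1.$$
*In particular, $R(K,K)=K^3+O(K^2)$.*

## 2. Relation to [FORW]

Work over $\mathbb R$, put $v=\operatorname{vec}V$, and consider the Gaussian negative log-likelihood
$$f(\Theta)=\langle v,\Theta v\rangle-\log\det\Theta .$$
Along a geodesic $e^{tX}$, its first two derivatives at $t=0$ are $\langle v,Xv\rangle-\operatorname{tr}X$ and $|Xv|^2$. So (1) says exactly that the gradient vanishes in the symmetric directions $X\in\mathcal E\otimes M_K$. The Hessian in those directions is given by the Gram matrix
$$M_V=T_V^TT_V,\qquad T_V=[\,B_1V\ \cdots\ B_DV\,]\in\mathbb R^{N\times DK}.$$

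For one-site operators, [FORW] show that expansion keeps the Hessian close to the identity. Strong geodesic convexity then produces an exact zero of the gradient. Their last step uses a group of local changes of basis, which has no counterpart for overlapping marginals.

We use a random walk whose invariant resembles theirs, strong convexity certified by expansion. Each step is orthogonal to the columns of $T_V$. Expansion lets us rebalance the covariance of the step exactly, and it also keeps the Hessian well conditioned. Theorems 3 and 4 need only the walk, because there the scalars are not prescribed.

Several ideas are borrowed. Walking orthogonally to constraints is familiar from Lovett–Meka and from Eldan's stochastic localization. Lau and Ramachandran used a non-Euclidean form of expansion to control scalings in operator norm. The chaining in Lemma 5 follows Bourgain–Lindenstrauss–Milman. The balancing in Section 7 is the perceptron argument, as in Bárány and Onn's algorithm for the colourful Carathéodory theorem.

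## 3. Preliminaries

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. The letter $C$ denotes absolute constants. The matrix $G\in\mathbb R^{N\times K}$ has independent standard Gaussian entries.

We use four standard results.

**(T1) Noncommutative Khintchine** (Lust-Piquard, Pisier, Buchholz). For a centered Gaussian matrix $S$ and an integer $p\ge1$,
$$\mathbb E\operatorname{tr}(S^TS)^p\le(2p)^p\max\{\operatorname{tr}(\mathbb ES^TS)^p,\ \operatorname{tr}(\mathbb ESS^T)^p\}.$$
Suppose $\|\mathbb ES^TS\|,\|\mathbb ESS^T\|\le\sigma^2$ and $\mathbb E\|S\|_2^2\le r\sigma^2$, with $r\ge1$. Taking $p=\lceil\log3r\rceil$ gives $\mathbb E\|S\|\le C\sigma\sqrt{\log3r}$.

**(T2) Dual Sudakov** (Pajor–Tomczak-Jaegermann). Suppose a norm on a Euclidean space has mean $w$ at a standard Gaussian vector. Then the Euclidean unit ball is covered by at most $\exp(Cw^2/s^2)$ balls of radius $s$ in that norm.

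**(T3) Gaussian concentration.** If $f_1,\dots,f_m$ are $L$-Lipschitz, then
$$\mathbb E\max_if_i(G)\le\max_i\mathbb Ef_i(G)+L\sqrt{2\log m}.$$

**(T4) Matrix martingales** (Tropp, *Freedman's inequality for matrix martingales*, master tail bound). Let $Z_s=\sum_ag_{s,a}H_{s,a}$, where the $g_{s,a}$ are independent standard Gaussians and the symmetric $d\times d$ matrices $H_{s,a}$ are determined before step $s$. If $\|\sum_{s,a}H_{s,a}^2\|\le\sigma^2$ almost surely, then
$$\Pr\Big[\max_s\|Z_1+\dots+Z_s\|\ge t\Big]\le2d\,e^{-t^2/(2\sigma^2)}.$$

### Reductions for Theorem 1

It suffices to treat $\mathbb F=\mathbb R$. A complex $\mathcal E$, acting on $\mathbb C^N=\mathbb R^{2N}$, is a real space closed under transposition. It has the orthonormal basis $B_i/\sqrt2,\ \mathrm iB_i/\sqrt2$, so its dimension is $2D$ and $\eta$ is unchanged. A real solution, read as a complex matrix, satisfies $\operatorname{Re}(V^*AV)=2\operatorname{Re}(\operatorname{tr}A)I_K$. Applying this to $A$ and $\mathrm iA$ shows that $V/\sqrt2$ solves (1). The reduction costs a factor of at most 4 in $c$.

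We also restrict to the orthogonal complement of the common kernel of $\mathcal E$, so that $\Phi(I)\succ0$.

Through Section 6, put $\ell=\log(3DK)\ge1$ and assume $K\eta\ell^2\le c\le1$.

The matrices $B_i^T$ also form an orthonormal basis, so $\Phi(R)=\sum_iB_i^TRB_i$ as well. Consequently
$$\|\Phi(R)\|\le\eta\|R\|,\qquad\operatorname{tr}\Phi(R)\le\eta\operatorname{tr}R\qquad(R\succeq0).\tag{2}$$

## 4. Expansion and strong convexity

We measure expansion by
$$\nu_p(V)=\max_{0\ne A\in\mathcal E}\frac{\|T_V^TA\|_p}{\|A\|_p}\quad(p=1,2),\qquad\nu=\nu_1+\sqrt\ell\,\nu_2 .$$
These are seminorms in $V$. Since $T_VT_V^T=\Phi(VV^T)$, small $\nu(V)$ means that $\Phi$ spreads $VV^T$ out so that it has little overlap with any element of $\mathcal E$.

**Lemma 5 (Gaussian matrices expand).** $\mathbb E\nu(G)\le C\ell\sqrt{K\eta}\le C\sqrt c$.

*Proof.* **The seminorm $\nu_2$.** It is the norm of the Gaussian linear map $S:A\mapsto T_G^TA$ on $\mathcal E$. We have
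$$\mathbb E\|S(A)\|_2^2=K\operatorname{tr}(A^T\Phi(I)A)\le K\eta\|A\|_2^2 .$$
The row $[B_1^T\cdots B_D^T]$ has norm $\sqrt\eta$. So for $Y$ with blocks $Y_1,\dots,Y_D\in\mathbb R^{K\times N}$,
$$\mathbb E\|S^T(Y)\|_2^2=\sum_j\Big\|\sum_iB_i^TB_jY_i^T\Big\|_2^2\le\eta\sum_{i,j}\|B_jY_i^T\|_2^2\le\eta^2\|Y\|_2^2.$$
Now (T1), with $\sigma^2=K\eta$ and $r=D$, gives $\mathbb E\nu_2(G)\le C\sqrt{K\eta\ell}$.

**The seminorm $\nu_1$.** Applying (T1) with $\sigma^2=1/\ell\ge\eta$ and $r=D\ell$ gives $\mathbb E\|\sum_ig_iB_i\|\le C$.

Let $\mathcal B$ be the trace-norm unit ball of $\mathcal E$. We construct nested partitions $\mathcal P_j$ of $\mathcal B$ into at most $\exp(C2^j)$ cells, each of operator-norm diameter at most $2^{1-j}$. Start with $\mathcal P_0=\{\mathcal B\}$. Since $\|A\|_2^2\le\|A\|_1\|A\|$, a cell of $\mathcal P_j$ lies in a Hilbert–Schmidt ball of radius $2^{1-j/2}$. By (T2), it is covered by $\exp(C2^j)$ operator-norm balls of radius $2^{-1-j}$. Splitting each cell accordingly defines $\mathcal P_{j+1}$, and summing a geometric series bounds the number of cells.

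Choose a point in each cell, taking $0$ at level zero. Let $\mathcal N\subset\mathcal B$ be a trace-norm $\frac12$-net of size at most $5^D$. Then
$$\nu_1(G)\le2\max_{A\in\mathcal N}\|T_G^TA\|_1.$$

Put $J=\lceil\log_2D\rceil$. For $A\in\mathcal N$ and $j\le J$, let $A_j$ be the chosen point of its level-$j$ cell, and set $A_{J+1}=A$. Then $A=\sum_{j=0}^J\Delta_j$, where $\Delta_j=A_{j+1}-A_j$ satisfies
$$\|\Delta_j\|_1\le2,\qquad\|\Delta_j\|\le2^{1-j}.$$
As $A$ varies, $\Delta_j$ takes at most $\exp(C2^j)$ values. For $j=J$ this follows from $|\mathcal N|\le5^D$.

Fix one such value and let $R=(\Delta_j\Delta_j^T)^{1/2}$. Polar decomposition and Cauchy–Schwarz give
$$\|T_G^T\Delta_j\|_1\le\|T_G^TR^{1/2}\|_2\,\|R^{1/2}\|_2\le\sqrt2\,\|\Phi(R)^{1/2}G\|_2 .$$
By (2), the function $\|\Phi(R)^{1/2}G\|_2$ has mean at most $\sqrt{2K\eta}$ and Lipschitz constant at most $\sqrt{\eta2^{1-j}}$. By (T3), the expected maximum at level $j$ is at most $C\sqrt{K\eta}$. Summing over the $J+1\le C\ell$ levels completes the proof. ∎

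Next we compute how a Gaussian step changes the Hessian. Let $0\preceq\Sigma\preceq2I$ and $\xi=\Sigma^{1/2}G$. For every matrix $R$,
$$\mathbb E\,\xi^TR\xi=\operatorname{tr}(R\Sigma)I_K,\qquad
\mathbb E\,T_\xi^TRT_\xi=\big[\operatorname{tr}(B_i^TRB_j\Sigma)\big]_{i,j}\otimes I_K.\tag{3}$$
For symmetric $R$, the bracketed matrix represents the quadratic form $A\mapsto\operatorname{tr}(A^TRA\Sigma)$ on $\mathcal E$.

**Lemma 6.** *For fixed $V$, the matrix $Z=T_V^TT_\xi+T_\xi^TT_V$ satisfies*
$$\|\mathbb EZ^2\|\le4\big(K\eta\|M_V\|+\nu_2(V)^2\big).$$

*Proof.* Put $X=T_V^TT_\xi$, so that $Z^2\preceq2(XX^T+X^TX)$. By (2),
$$\mathbb EXX^T=K\,T_V^T\Phi(\Sigma)T_V\preceq2K\eta M_V.$$
By (3) with $R=T_VT_V^T$, we have $\mathbb EX^TX\preceq2\nu_2(V)^2I$. ∎

**Lemma 7 (strong convexity from expansion).** *If $c$ is small enough, then $\mathbb E\|M_G-I\|\le\frac1{10}$.*

*Proof.* We use Pisier's symmetrization, as in [FORW, Appendix C]. By (3), $\mathbb EM_G=I$. Let $G'$ be an independent copy of $G$. Jensen's inequality and the rotation $(G,G')\mapsto(G+G',G-G')/\sqrt2$ give
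$$x:=\mathbb E\|M_G-I\|\le\mathbb E\|M_G-M_{G'}\|=\mathbb E\|T_G^TT_{G'}+T_{G'}^TT_G\|.$$
Condition on $G$, and apply Lemma 6 and (T1) with $r=DK$. With Lemma 5, this yields
$$x\le C\sqrt\ell\;\mathbb E\Big(\sqrt{K\eta}\,\|M_G\|^{1/2}+\nu_2(G)\Big)\le C\sqrt c\,(1+x).$$
The claim follows for small $c$. ∎

## 5. Exact rebalancing

Projecting away from the columns of $T_V$ slightly disturbs the moments we need. We restore them by minimizing a convex function whose gradient at the origin is small compared with its growth.

**Lemma 8.** *Suppose $M_V\succeq\frac14I$ and $\nu(V)\le\frac1{100}$. There is a symmetric matrix $\Sigma=\Sigma(V)$, depending continuously on $V$, such that for all $A\in\mathcal E$:*

1. $0\preceq\Sigma\preceq2I$ *and* $\Sigma T_V=0$;
2. $\operatorname{tr}(A\Sigma)=\operatorname{tr}A$;
3. $\big|\operatorname{tr}(A^TA\Sigma)-\|A\|_2^2\big|\le\frac1{30}\|A\|_2^2$.

*Proof.* Let $Q=T_VM_V^{-1}T_V^T$ be the projection onto the range of $T_V$, and let $P=I-Q$. Since $\|T_VM_V^{-1}\|\le2$ and $\mathcal E$ is closed under transposition,
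$$\|QA\|_p,\ \|AQ\|_p\le\tfrac1{50}\|A\|_p\qquad(A\in\mathcal E,\ p=1,2).$$
From $A-PAP=QA+PAQ$ we get $\|PAP\|_1\ge\frac{48}{50}\|A\|_1$.

On the symmetric matrices in $\mathcal E$, define
$$\varphi(A)=\tfrac1{40}\operatorname{tr}\sqrt{I+(PAP)^2}-\operatorname{tr}(QA).$$
This function is strictly convex, because $\sqrt{1+x^2}$ is strictly convex and $A\mapsto PAP$ is injective on $\mathcal E$. Moreover,
$$\varphi(A)\ge\Big(\tfrac1{40}\cdot\tfrac{48}{50}-\tfrac1{50}\Big)\|A\|_1=\tfrac1{250}\|A\|_1,\qquad \varphi(0)=\tfrac N{40}.$$
So $\varphi$ has a unique minimizer $A_0$, lying in a compact set independent of $V$. Uniqueness and joint continuity imply that $A_0$ depends continuously on $V$.

Put $X=PA_0P$ and $Y=\frac1{40}X(I+X^2)^{-1/2}$. Then $Y=PYP$ and $\|Y\|\le\frac1{40}$. Stationarity gives $\operatorname{tr}(YA)=\operatorname{tr}(QA)$ for symmetric $A\in\mathcal E$. For skew-symmetric $A$, both sides vanish.

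Thus $\Sigma=P+Y$ satisfies properties 1 and 2. The error in property 3 is at most $\|AQ\|_2^2+\frac1{40}\|A\|_2^2\le\frac1{30}\|A\|_2^2$. ∎

## 6. Proof of Theorem 1

Set $\beta=1/400$. Choose $c\le\beta^2$ small enough that Lemma 7 holds and $\mathbb E\nu(G)\le\beta/25$. Define
$$\mathcal G=\{V:\|M_V-I\|\le\tfrac12,\ \nu(V)\le\beta\},$$
$$\mathcal S=\{V:\tfrac14I\preceq M_V\preceq5I,\ \nu(V)\le2\beta\}.$$
Then $\mathcal G\subset\mathcal S$, and Lemma 8 applies throughout $\mathcal S$. The set $\mathcal G$ is nonempty by Markov's inequality. It is compact because $\operatorname{tr}M_V=\operatorname{tr}(V^T\Phi(I)V)$ and $\Phi(I)\succ0$.

Define the residual
$$\rho(V)=\big(V^TB_iV-\operatorname{tr}(B_i)I_K\big)_{i\le D},$$
and let $V_0$ minimize its Euclidean norm $|\rho|$ over $\mathcal G$. We show that $\rho(V_0)=0$.

**The walk.** Take a large integer $m$, put $h=3/m$, and let $G_1,\dots,G_m$ be independent copies of $G$. Define
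$$V_s=V_{s-1}+\sqrt h\,\xi_s,\qquad\xi_s=\Sigma_s^{1/2}G_s .$$
Here $\Sigma_s=\Sigma(V_{s-1})$ for $s\le\tau$ and $\Sigma_s=0$ for $s>\tau$, where $\tau$ is the first index with $V_\tau\notin\mathcal S$, or $\infty$ if there is none. Each $\Sigma_s$ is determined before step $s$. Constants in $O(\cdot)$ below may depend on $\mathcal E$ and $K$, but not on $m$.

**Step 1: expansion persists.** We use a Gaussian comparison trick of Maurey. Put $W=V_m-V_0$. With further independent copies $G_s'$, put
$$W'=\sqrt h\sum_s(2I-\Sigma_s)^{1/2}G_s'.$$
Given the past, each increment of $W+W'$ has the law of $\sqrt{2h}\,G$, and the same holds for $W-W'$. Both sums therefore have the law of $\sqrt6\,G$. By convexity, $\mathbb E\nu(W)\le\sqrt6\,\mathbb E\nu(G)\le\beta/10$.

The sequence $\nu(V_s-V_0)$ is a nonnegative submartingale. By Doob's inequality, with probability at least $9/10$,
$$\max_s\nu(V_s-V_0)\le\beta.\tag{4}$$

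**Step 2: strong convexity persists.** Let $\overline M_r$ be the conditional mean of $M_{\xi_r}$ given the past, and let $Z_r=T_{V_{r-1}}^TT_{\xi_r}+T_{\xi_r}^TT_{V_{r-1}}$. Then
$$M_{V_s}=M_{V_0}+h\sum_{r\le s}\overline M_r+\sqrt h\sum_{r\le s}Z_r+h\sum_{r\le s}(M_{\xi_r}-\overline M_r).$$
We bound the three sums in turn.

* By (3) and Lemma 8(3), $\|\overline M_r-I\|\le\frac1{30}$ for $r\le\tau$.
* By Lemma 6, the conditional mean of $Z_r^2$ has norm at most $4(5K\eta+4\beta^2/\ell)\le36\beta^2/\ell$. This also holds for $r>\tau$, when $Z_r=0$. Apply (T4) with $\sigma^2=108\beta^2/\ell$. The probability that $\|\sqrt h\sum_{r\le s}Z_r\|$ ever exceeds $\frac1{10}$ is at most
$$2DK\exp\!\big(-\ell/(21600\beta^2)\big)\le2DK\,e^{-7\ell}<\tfrac1{10}.$$
* The last term is a martingale whose final mean squared Hilbert–Schmidt norm is $O(mh^2)=O(1/m)$. By Doob's inequality, the probability that its norm ever exceeds $\frac1{10}$ is $O(1/m)$.

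Hence, with probability at least $9/10-O(1/m)$,
$$\|M_{V_s}-(1+sh)I\|\le\tfrac7{10}+\tfrac{sh}{30}\qquad\text{for all }s\le\min(\tau,m).\tag{5}$$

**Step 3: the walk adds almost no error.** By Lemma 8(1), $\xi_s^TAV_{s-1}=0$ for every $A\in\mathcal E$. Applying this to $A^T$ gives $V_{s-1}^TA\xi_s=0$. Therefore
$$V_m^TB_iV_m=V_0^TB_iV_0+h\sum_s\operatorname{tr}(B_i\Sigma_s)I_K+L_i,\tag{6}$$
where
$$L_i=h\sum_s\big(\xi_s^TB_i\xi_s-\operatorname{tr}(B_i\Sigma_s)I_K\big).$$
By (3), these are sums of martingale differences, so $L=(L_i)_i$ satisfies $\mathbb E|L|^2=O(1/m)$. With probability $1-O(m^{-1/2})$,
$$|L|\le m^{-1/4}.\tag{7}$$

**Conclusion.** For every large $m$, some outcome satisfies (4), (5) and (7). Fix such an outcome.

Since $sh\le3$, (4) and (5) give $\nu(V_s)\le2\beta$ and $0.3I\preceq M_{V_s}\preceq4.8I$ for all $s\le\min(\tau,m)$. These $V_s$ all lie in $\mathcal S$, so $\tau>m$.

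Put $V'=V_m/2$. Then $\nu(V')\le\beta$ and $\|M_{V'}-I\|\le\frac15$, so $V'\in\mathcal G$. By Lemma 8(2), the middle term on the right of (6) equals $3\operatorname{tr}(B_i)I_K$. Thus
$$\rho(V')=\tfrac14\big(\rho(V_0)+L\big).$$
Minimality of $V_0$ now gives $3|\rho(V_0)|\le m^{-1/4}$. Letting $m\to\infty$ proves $\rho(V_0)=0$, which is (1). ∎

## 7. Arbitrary noise

Now let $\mathcal E\subseteq M_N(\mathbb C)$ be any operator system, with a Hermitian basis $B_1,\dots,B_D$. For $V\in\mathbb C^{N\times K}$, let $F(V)$ be the tuple of traceless parts of the matrices $V^*B_iV$. This is a homogeneous quadratic map into a real Euclidean space. If $V\ne0$ and $F(V)=0$, then a multiple of $V$ is a code, because $I\in\mathcal E$.

Call $\Delta$ a *good step* at $V$ if $\|\Delta\|_2=1$ and
$$\|V+\Delta\|_2^2\ge\|V\|_2^2+1,\qquad F(V+\Delta)=F(V)+F(\Delta),\qquad\langle F(V),F(\Delta)\rangle\le0 .$$

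**Lemma 9.** *If there is an infinite sequence of good steps starting from $0$, then there is a code of dimension $K$.*

*Proof.* Let $b$ be the maximum of $|F|$ on the unit sphere. After $t$ steps, $\|V\|_2^2\ge t$ and $|F(V)|^2\le tb^2$. So $|F(V/\|V\|_2)|\le b/\sqrt t$. By compactness, $F$ has a zero on the unit sphere. ∎

**Lemma 10.** *Let $V$ have columns $v_1,\dots,v_K$, and let $u$ be a unit vector orthogonal to $\mathcal Ev_1+\dots+\mathcal Ev_K$. Then $ue_a^*$ is a good step at $V$ for some $a\le K$.*

*Proof.* We have $V^*Au=0$ for all $A\in\mathcal E$, including $A=I$. This gives the first two displayed conditions for every $a$. Also,
$$\sum_a(ue_a^*)^*B_i(ue_a^*)=(u^*B_iu)I_K,$$
so $\sum_aF(ue_a^*)=0$. Some $a$ therefore satisfies the third condition. ∎

### Proof of Theorem 3

If $K=\lceil N/D\rceil-1$, then $DK<N$. The vector $u$ in Lemma 10 therefore always exists, and Lemma 9 gives a code.

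Next let $K=2$ and assume only $D<N$. Let $\mathbb H\subset M_2(\mathbb C)$ be the quaternion algebra, the real span of
$$Q_8=\{\pm I,\pm\mathrm i\sigma_x,\pm\mathrm i\sigma_y,\pm\mathrm i\sigma_z\}.$$
It has real codimension 4, and each of its elements has scalar Hermitian part.

Given $V$, the requirements $V^*B_i\Delta\in\mathbb H$ are $4D$ real linear conditions on $4N$ real unknowns. Choose a solution with $\|\Delta\|_2=1$. For $U\in Q_8$ we still have $V^*B_i\Delta U\in\mathbb H$, so
$$F(V+\Delta U)=F(V)+F(\Delta U).$$
Averaging a matrix over conjugation by $Q_8$ makes it scalar, so $\sum_UF(\Delta U)=0$. Choose $U$ with $\langle F(V),F(\Delta U)\rangle\le0$. Replacing $U$ by $-U$ if necessary, we also have $\|V+\Delta U\|_2^2\ge\|V\|_2^2+1$. A good step thus always exists, and Lemma 9 applies.

For the upper bound, let $\mathcal E$ be spanned by $D$ nonzero orthogonal projections $P_i$ that sum to $I$, each of rank at most $\lceil N/D\rceil$. For any code, some $V^*P_iV$ is a nonzero multiple of $I_K$. Hence $K\le\operatorname{rank}P_i$. ∎

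### Proof of Theorem 4

For the lower bound, use the last example with $j^2-1$ projections of rank $K-1$. It has no code of dimension $K$, and its dimension is too small for a $j$-clique.

For the upper bound, suppose $N>K(j^2+j-2)$ and $\mathcal E$ has no $j$-clique. Consider the complex algebraic cone
$$X=\{v\in\mathbb C^N:\dim\mathcal Ev\le j^2-1\}.$$

*Claim: $X$ has codimension at most $j-1$.*

For $U\in\mathbb C^{N\times j}$, let $\Gamma_U(A)=U^*AU$. View this as a real linear map from the Hermitian part of $\mathcal E$ to the Hermitian $j\times j$ matrices. It is never onto, since otherwise $U$ would be injective and orthonormalizing its columns would give a clique. Its maximal rank $r\le j^2-1$ is attained on a dense open set of injective matrices $U$. Fix such a $U$, and a Hermitian $Y\neq0$ orthogonal to the image of $\Gamma_U$.

Every directional derivative of $\Gamma$ at $U$ maps $\ker\Gamma_U$ into $\operatorname{im}\Gamma_U$, since otherwise the rank would exceed $r$ nearby. So for $A\in\ker\Gamma_U$ and every $\Delta$,
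$$0=\operatorname{tr}\big(Y(\Delta^*AU+U^*A\Delta)\big)=2\operatorname{Re}\operatorname{tr}(\Delta^*AUY).$$
Hence $AUY=0$. A nonzero column $v$ of $UY$ is thus annihilated by $\ker\Gamma_U$, whose complex span has codimension $r$ in $\mathcal E$. Therefore $v\in X$.

So $X$ meets a dense set of $j$-dimensional subspaces nontrivially. An algebraic cone of codimension at least $j$ meets a generic such subspace only at $0$. This proves the claim.

Let $X_0$ be an irreducible component of $X$ of codimension at most $j-1$. It is a cone, so it contains $0$. We run the walk from $V=0$, keeping every column in $X_0$. Given $v_1,\dots,v_K\in X_0$, consider
$$\Big(\sum_a\mathcal Ev_a\Big)^{\perp}\ \cap\ \bigcap_a(X_0-v_a).$$
This affine algebraic set contains $0$. By the affine dimension theorem, a component through $0$ has dimension at least
$$N-K(j^2-1)-K(j-1)\ge1.$$
An irreducible complex affine variety of positive dimension is connected and unbounded, so this component contains a unit vector $u$. Lemma 10 gives a good step $ue_a^*$, and the new column $v_a+u$ lies in $X_0$. Lemma 9 now gives a code of dimension $K$. ∎

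## 8. What remains open

I have not removed the squared logarithm in Theorem 1, although it has no effect on asymptotic rates. I have also not closed the additive gap of 1 in Theorem 3 when $N>2D$. The results prove existence and do not provide efficient encoders. For prime-power alphabets they recover the known GV rate without improving it.

**Source.** [FORW] C. Franks, R. Oliveira, A. Ramachandran and M. Walter, *Near optimal sample complexity for matrix and tensor normal models via geodesic convexity*, arXiv, October 2021.
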